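\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Sumsets, difference sets and partitions in non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D10; 11B13; 37B05; 43A07; 43A60}
\keywords{Solecki density, sumset, difference set, Bohr topology, Furstenberg boundary, partition of a group}

\begin{document}
\begin{abstract}
We call a subset of a group $G$ {\em $\partial$-Bohr} if it is the set of times at which a point visits an open set in an $O(n)$-extension of the Furstenberg boundary of $G$. For amenable $G$ these sets form a base of the Bohr topology, and the Solecki-type densities $\varsigma_R$ and $\sigma^R$ both equal the upper Banach density. We extend Banakh's theorem on sumsets and difference sets from amenable groups to all groups. Namely, if subsets $A,B$ of an arbitrary group have $\alpha=\varsigma_R(A)>0$ and $\beta=\sigma^R(B)>0$, then
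(1) $FAB$ is thick for some $F$ with $|F|\le 1+\frac1\alpha\ln\frac1\beta$,
(2) each of the sets $AA^{-1}BB^{-1}$, $ABB^{-1}A^{-1}$ contains a $\partial$-Bohr set $U\ni 1_G$,
(3) $AA^{-1}B$ contains a non-empty $\partial$-Bohr set,
(4) $AA^{-1}$ contains a $\partial$-Bohr set $U\ni1_G$ up to a $\varsigma_R$-null set,
(5) $AB$ contains the intersection of a non-empty $\partial$-Bohr set and a thick set.
With ordinary Bohr sets, (2)--(5) fail in non-abelian free groups. We also determine the optimal bound for the covering numbers of difference sets in partitions of groups into $n$ cells. It grows as $n^{(1+o(1))n}$, which gives a negative answer to Problem 13.44 of the Kourovka Notebook.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Building on work of F\o lner, Jin, and Beiglb\"ock, Bergelson and Fish \cite{BBF}, Banakh \cite{Ban} found Bohr structure in the sets $AA^{-1}$, $AB$, $B^{-1}AA^{-1}$, $AA^{-1}BB^{-1}$ and $ABB^{-1}A^{-1}$ for any sets $A,B$ of positive right Solecki density in an amenable group. He asked what survives without amenability. The later refinements \cite{BG}, \cite{Con}, \cite{CP} keep this assumption. For general countable groups, Bj\"orklund and Fish \cite{BF} obtained Bohr structure in $AB$ when $B$ is positive for an invariant mean on the algebra generated by its shifts, and Bj\"orklund \cite{Bj} proved thickness results for stationary densities.

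In this paper we prove a structure theorem which holds in every group, needs no invariant mean, and gives Banakh's conclusions when the group is amenable (Theorem~\ref{main}). Homomorphisms to compact groups are replaced in it by cocycles over the Furstenberg boundary, and Theorem~\ref{counter} shows that homomorphisms do not suffice. The theorem includes a version of Jin's theorem for all groups, with a bound better than that of Di Nasso and Lupini \cite{NL} for amenable groups. The covering estimate for $AA^{-1}$ in \cite{Ban} leads to Protasov's problem on partitions, which we solve in Theorem~\ref{partition}.

\section{Densities, measures and flows on groups}

A subset $A$ of a group $G$ is {\em large} if $G=FA$ for a finite set $F$, and {\em thick} if every finite set has a right shift inside $A$. Large sets meet thick sets. We write $\chi_A$ for the characteristic function of $A$.

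Let $P(G)$ be the space of finitely additive probability measures on $G$ and $P_\w(G)$ its subset of finitely supported measures. For $\mu\in P_\w(G)$ and $\rho\in P(G)$ put $\mu*\rho(A)=\sum_g\mu(\{g\})\rho(g^{-1}A)$. We use four densities from \cite{Ban}, where $F$ runs over non-empty finite sets:
$$
\begin{aligned}
\sigma^R(A)&=\inf_{F}\max_{y\in G}\frac{|F\cap Ay|}{|F|},&
\sigma_R(A)&=\inf_{\mu\in P_\w(G)}\sup_{y\in G}\mu(Ay),\\
\sigma(A)&=\inf_{\mu\in P_\w(G)}\sup_{x,y\in G}\mu(xAy),&
\varsigma_R(A)&=\sup_{\substack{\mu_1\in P(G)\\ \mu_2\in P_\w(G)}}\inf_{\mu_3\in P_\w(G)}\mu_2*\mu_3*\mu_1(A).
\end{aligned}
$$
The following facts can be found in \cite[\S\S2--8]{Ban}.
\begin{itemize}
\item $\sigma_R\le\sigma^R\le\sigma$ and $\sigma_R\le\varsigma_R\le\sigma$. All four densities agree on {\em inner invariant} sets, that is, on unions of conjugacy classes.
\item $\sigma$ is invariant and subadditive. For infinite $G$ it vanishes on finite sets.
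\item $\sigma^R(A)=1$ if and only if $A$ is thick.
\item For amenable $G$, the number $\sigma_R(A)=\sigma^R(A)$ is the upper Banach density of $A$, the supremum of $\mu(A)$ over left-invariant $\mu\in P(G)$.
\end{itemize}

A {\em flow} is a non-empty compact Hausdorff space $X$ on which $G$ acts by homeomorphisms. It is {\em minimal} if it has no proper subflows. In a minimal flow, invariant semicontinuous functions are constant, and the set $\{g:gx\in W\}$ is large for each point $x$ and non-empty open set $W$. By $M(X)$ we denote the flow of Radon probability measures on $X$.

The space $\beta G$ of ultrafilters on $G$ is a flow. We identify $P(G)$ with $M(\beta G)$ and the real space $\ell_\infty(G)$ with $C(\beta G)$. For $A\subset G$ put $\bar A=\{p\in\beta G:A\in p\}$. If $x$ is a point of a flow, then $g\mapsto gx$ extends to a continuous equivariant map $p\mapsto px$ on $\beta G$, and $(pq)x=p(qx)$ for $p,q\in\beta G$.

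Let $\partial$ be the {\em Furstenberg boundary} of $G$, its universal minimal strongly proximal flow. We need the following standard properties; see \cite[Ch.~III]{Gl}, \cite{KK} and \cite[\S2]{BKKO}.
\begin{itemize}
\item[(B1)] $\partial$ is minimal, and the orbit closure of each $\lambda\in M(\partial)$ contains all Dirac measures.
\item[(B2)] $\partial$ admits a continuous equivariant map into each convex subflow of $M(X)$, for any flow $X$.
\item[(B3)] The only continuous equivariant map $\partial\to M(\partial)$ is $\xi\mapsto\delta_\xi$.
\item[(B4)] $\partial$ is extremally disconnected. It is a singleton if and only if $G$ is amenable.
\end{itemize}
Applying (B1) to the uniform measure on a finite set, we get:
\begin{itemize}
\item[(B5)] Each finite subset of $\partial$ can be moved into each non-empty open set. Hence every subflow of $\partial\times\partial$ meets the diagonal.
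\end{itemize}

\section{The $\partial$-Bohr sets and the main theorem}

A {\em cocycle} is a continuous map $c:G\times\partial\to O(n)$ such that $c(gh,\xi)=c(g,h\xi)c(h,\xi)$. It defines a flow $Z_c=\partial\times O(n)$ with the action $g(\xi,k)=(g\xi,c(g,\xi)k)$. We call a set $U\subset G$ {\em $\partial$-Bohr} if
$$U=\{g\in G:gz\in W\}$$
for some cocycle $c$, point $z\in Z_c$ and open set $W\subset Z_c$. A set is {\em piecewise $\partial$-Bohr} if it contains the intersection of a non-empty $\partial$-Bohr set and a thick set.

Shifts of $\partial$-Bohr sets on either side are $\partial$-Bohr. The right action of $O(n)$ on $Z_c$ commutes with $G$, and the right shifts of one minimal subflow cover $Z_c$. So every orbit closure in $Z_c$ is minimal, and every non-empty $\partial$-Bohr set is large.

For $\xi\in\partial$ let $\tau_\xi$ be the weakest topology on $G$ in which the maps $g\mapsto(g\xi,c(g,\xi))$ are continuous for all cocycles $c$. Direct sums of cocycles are cocycles, so $\tau_\xi$ has a base of $\partial$-Bohr sets.

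\begin{theorem}\label{main} Let $A,B$ be subsets of an arbitrary group $G$ with $\alpha=\varsigma_R(A)>0$ and $\beta=\sigma^R(B)>0$. Then
\begin{enumerate}
\item $FAB$ is thick for some $F\subset G$ with $|F|\le\min\big\{1+\frac1\alpha\ln\frac1\beta,\frac1{\alpha\beta}\big\}$;
\item each of the sets $AA^{-1}BB^{-1}$, $ABB^{-1}A^{-1}$ contains a $\partial$-Bohr set $U\ni1_G$;
\item $AA^{-1}B$ contains a non-empty $\partial$-Bohr set;
\item $AA^{-1}\supset U\setminus N$ for a $\partial$-Bohr set $U\ni 1_G$ and a set $N$ with $\varsigma_R(N)=0$;
\item $AB$ is piecewise $\partial$-Bohr.
\end{enumerate}
In particular, all this holds if $\sigma_R(A)>0$ and $\sigma_R(B)>0$.
\end{theorem}

This theorem is the union of Theorems~\ref{jin}, \ref{folner}, \ref{triple} and \ref{sumset} below.

If $G$ is amenable, then cocycles are homomorphisms, $\partial$-Bohr sets form a base of the Bohr topology, and $\varsigma_R=\sigma^R$ by Corollary~\ref{basic}. Since $(AA^{-1}B)^{-1}=B^{-1}AA^{-1}$, items (2)--(5) then become the corresponding items in the abstract of \cite{Ban}. The remaining item there, that at most $1/\sigma^R(A)$ left shifts of $AA^{-1}$ cover $G$, is already proved in \cite[\S12]{Ban} for all groups.

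\section{The density $\varsigma_R$ versus boundary measures}

In this section we introduce our substitute for invariant measures. A {\em boundary measure} is a continuous equivariant map $\nu:\partial\to P(G)$, $\xi\mapsto\nu_\xi$. Thus $\nu_{g\xi}(gA)=\nu_\xi(A)$. Boundary measures exist by (B2). They are close relatives of the minimal measures of Banakh and Fr\c aczyk described in \cite{BPS}. That paper also proves the subadditivity of the minimax dual of $\varsigma_R$.

We shall use the Hahn--Banach Theorem in the following form.
\begin{itemize}
\item[(HB)] Let $X$ be compact, $\mathcal F\subset C(X)$ be convex and $t\in\IR$. If for each $\lambda\in M(X)$ some $f\in\mathcal F$ has $\int f\,d\lambda>t$, then some $f\in\mathcal F$ satisfies $f>t$ everywhere. The same holds with $<$ in place of $>$.
\end{itemize}

\begin{theorem}\label{formula} Each set $A\subset G$ has $\varsigma_R(A)=\sup_\nu\max_{\xi\in\partial}\nu_\xi(A)$, where $\nu$ runs over the boundary measures.
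\end{theorem}

\begin{proof} Given $\mu_1\in P(G)$ and $\mu_2\in P_\w(G)$, use (B2) to choose a boundary measure $\nu$ with values in the closure of $P_\w(G)*\mu_1$. For any $\xi$ we get
$$\inf_{\mu_3}\mu_2*\mu_3*\mu_1(A)\le\mu_2*\nu_\xi(A)=\sum_g\mu_2(\{g\})\nu_{g\xi}(A)\le\max_\zeta\nu_\zeta(A).$$

Conversely, let $\nu$ be a boundary measure and $t<\max_\xi\nu_\xi(A)$. By (B1), for each $\lambda\in M(\partial)$ there is $g$ with $\int\nu_{g\xi}(A)\,d\lambda(\xi)>t$. By (HB), some $\mu_2\in P_\w(G)$ has $\mu_2*\nu_\xi(A)>t$ for all $\xi$. Since $\mu_3*\nu_\xi$ is a convex combination of values of $\nu$,
\begin{equation}\label{lower}
\mu_2*\mu_3*\nu_\xi(A)>t\quad\mbox{for all $\mu_3\in P_\w(G)$ and $\xi\in\partial$}.
\end{equation}
Hence $\varsigma_R(A)\ge t$.
\end{proof}

\begin{corollary}\label{basic} Let $G$ be a group.
\begin{enumerate}
\item $\varsigma_R$ is left-invariant, subadditive, and positive on large sets.
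\item If $G$ is amenable, then $\varsigma_R=\sigma_R=\sigma^R$.
\item If an ultrafilter $q$ lies in a minimal subflow $L\subset\beta G$, then $\varsigma_R(C)>0$ for all $C\in q$.
\end{enumerate}
\end{corollary}

\begin{proof} Items (1) and (2) are immediate from Theorem~\ref{formula} and (B4). In (3), minimality gives a finite set $F$ with $L\subset\overline{FC}$. A boundary measure with values in $M(L)$ shows that $\varsigma_R(FC)=1$, and (1) applies.
\end{proof}

In particular, some cell of every finite partition of $G$ can serve as the set $A$ in Theorem~\ref{main}.

\section{The thickness of sumsets in arbitrary groups}

Di Nasso and Lupini \cite{NL} proved that for sets $A,B$ of upper Banach densities $\alpha,\beta>0$ in an amenable group, $FAB$ is thick for some $F$ with $|F|\le1/(\alpha\beta)$. The non-amenable case was raised in \cite[\S16]{Ban}. For stationary densities on countable groups, Bj\"orklund \cite{Bj} obtained thick sets of the form $A^{-1}FB$. He also pointed out an error in the proof of a statement about $FAB$ in \cite[Theorem~1.1]{BF}.

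\begin{theorem}\label{jin} If $A,B\subset G$ and $k\in\IN$ satisfy $(1-\varsigma_R(A))^k<\sigma^R(B)$, then $FAB$ is thick for some $F\subset G$ with $|F|\le k$.
\end{theorem}

This implies Theorem~\ref{main}(1). Indeed, $k=1+\lfloor\frac1\alpha\ln\frac1\beta\rfloor$ is admissible because $1-\alpha\le e^{-\alpha}$. So is $k=\lfloor\frac1{\alpha\beta}\rfloor$, because $(k+1)\alpha(1-\alpha)^k\le1<(k+1)\alpha\beta$.

Theorem~\ref{jin} follows at once from Lemma~\ref{cover} and Lemma~\ref{thick} applied to $FA$ and $B$. This two-step scheme comes from \cite{BBF} and \cite{Ban}. Our first step uses the usual random covering argument, and the second replaces the F\o lner sets used in those papers.

\begin{lemma}\label{cover} $\sup_{|F|\le k}\varsigma_R(FA)\ge1-(1-\varsigma_R(A))^k$ for all $A\subset G$ and $k\in\IN$.
\end{lemma}

\begin{proof} Let $\alpha=\varsigma_R(A)$ and $\e>0$. Take $\nu$ and $\mu_2$ satisfying (\ref{lower}) with $t=\alpha-\e$, and fix $\xi\in\partial$. By the definition of $\varsigma_R$, for each $\mu_1\in P(G)$ some $\mu_3\in P_\w(G)$ has $\mu_2*\mu_3*\mu_1(A)<\alpha+\e$. By (HB) on $\beta G$, there is one $\mu_3$ such that the function $f(y)=\mu_2*\mu_3*\delta_y(A)$ is everywhere less than $\alpha+\e$. By (\ref{lower}), $\int f\,d\nu_\xi>\alpha-\e$. Therefore $\int|f-\alpha|\,d\nu_\xi<3\e$.

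Choose $g_1,\dots,g_k$ independently with distribution $\mu_2*\mu_3$ and put $F=\{g_1^{-1},\dots,g_k^{-1}\}$. The expectation of $\nu_\xi(G\setminus FA)$ is $\int(1-f)^kd\nu_\xi\le(1-\alpha)^k+3k\e$. It remains to apply Theorem~\ref{formula}.
\end{proof}

For $B\subset G$ and $p\in\beta G$ consider the closed set
$$Y_p=\beta G\setminus\bigcup\{\bar C:C\subset G,\ CB\notin p\}.$$
Then $Y_{gp}=gY_p$ for $g\in G$, and $CB\in p$ whenever $\bar C$ meets $Y_p$.

\begin{lemma}\label{transfer} If $\rho\in P(G)$ vanishes on finite subsets of $G$, then $\rho(Y_p)\ge\sigma^R(B)$ for some $p\in\beta G$.
\end{lemma}

\begin{proof} Suppose not. The family $\{C:CB\notin p\}$ is closed under finite unions. So, by regularity, for each $p$ it contains a set $C$ with $\rho(C)>1-\sigma^R(B)$. The compactness of $\beta G$ gives finitely many such sets $C_1,\dots,C_m$ with $\bigcap_jC_jB=\emptyset$.

In the finite algebra generated by the sets $C_j$, each atom of positive measure is infinite. Take from each atom a number of points nearly proportional to its measure. This produces a finite set $E$ with $|E\cap C_j|>(1-\sigma^R(B))|E|$ for all $j$. By the definition of $\sigma^R$, there is $z\in G$ such that $x^{-1}z\in B$ for at least $\sigma^R(B)|E|$ points $x\in E$. Each $C_j$ contains such a point, so $z\in\bigcap_jC_jB$, a contradiction.
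\end{proof}

\begin{lemma}\label{thick} If $\varsigma_R(A)+\sigma^R(B)>1$, then $AB$ is thick.
\end{lemma}

\begin{proof} For finite $G$ this is the pigeonhole principle, so let $G$ be infinite. Choose a boundary measure $\nu$ with $\max_\xi\nu_\xi(A)>1-\sigma^R(B)$. For finitely supported $\lambda\in M(\partial)$ put $\nu_\lambda=\sum_\xi\lambda(\{\xi\})\nu_\xi$. These measures vanish on finite sets, since $\nu_\lambda\le\varsigma_R\le\sigma$. By Lemma~\ref{transfer},
$$t:=\inf_\lambda\sup_{p\in\beta G}\nu_\lambda(Y_p)\ge\sigma^R(B).$$
So for some $\e>0$ the open set $V=\{\xi:\nu_\xi(A)>1-t+\e\}$ is not empty.

Let $x_1,\dots,x_m\in G$ and $\delta=\e/(2m)$. Choose $\lambda$ with $\nu_\lambda(Y_p)<t+\delta$ for all $p$. Then also $\nu_{g\lambda}(Y_p)=\nu_\lambda(Y_{g^{-1}p})<t+\delta$ for all $g$ and $p$. By (B5) there are $g_j\in G$ such that $x_jg_j\lambda$ is supported in $V$. Hence
$$\nu_{g_j\lambda}(x_j^{-1}A)>1-t+\e\quad\mbox{for all $j\le m$}.$$
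The definition of $t$, applied to $\frac1m\sum_jg_j\lambda$, yields $p$ with $\sum_j\nu_{g_j\lambda}(Y_p)>m(t-\delta)$. All summands are less than $t+\delta$, so each of them exceeds $t-\e$. Thus $Y_p$ meets the closure of every set $x_j^{-1}A$, and $x_j^{-1}AB\in p$ for all $j$. A point $z\in\bigcap_jx_j^{-1}AB$ satisfies $\{x_1,\dots,x_m\}z\subset AB$.
\end{proof}

\section{A decomposition theorem for boundary measures}

In this section we split the $L^2$-spaces of a boundary measure into a compact and a weakly mixing part. The use of invariant compact operators for this purpose goes back to Furstenberg \cite{Fu} and Zimmer \cite{Zi}; a version over Stonean spaces is developed in \cite{EHK}. We need a decomposition at every point of $\partial$, with an error which is null for all boundary measures at once.

Fix a boundary measure $\nu$. Let $H_\zeta$ be the real Hilbert space $L^2(\beta G,\nu_\zeta)$, with inner product $\la\cdot,\cdot\ra_\zeta$. The space $\ell_\infty(G)$ is dense in $H_\zeta$, and the shift $(gf)(x)=f(g^{-1}x)$ extends to a surjective isometry $g:H_\zeta\to H_{g\zeta}$.

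\begin{theorem}\label{decomp} For each $\xi\in\partial$ there is an orthogonal projection $u\mapsto u^c$ of $H_\xi$ such that $1^c=1$ and, for all $u\in H_\xi$, $f\in\ell_\infty(G)$ and $\e>0$,
\begin{enumerate}
\item the function $g\mapsto\la u^c,g^{-1}f\ra_\xi$ is $\tau_\xi$-continuous;
\item the set $\{g\in G:|\la u-u^c,g^{-1}f\ra_\xi|\ge\e\}$ is $\varsigma_R$-null;
\item $u\ge0$ implies $u^c\ge0$.
\end{enumerate}
\end{theorem}

A family of vectors $s_\zeta\in H_\zeta$ is a {\em continuous section} if for every $\zeta_0$ and $\e>0$ some $f\in\ell_\infty(G)$ satisfies $\|s_\zeta-f\|_\zeta<\e$ for all $\zeta$ near $\zeta_0$. Continuous sections form a $G$-invariant $C(\partial)$-module, and their inner products are continuous functions on $\partial$. A {\em frame} is a finite tuple $e^1,\dots,e^n$ of continuous sections, orthonormal at each point, whose spans $E_\zeta$ satisfy $gE_\zeta=E_{g\zeta}$.

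\begin{lemma}\label{frame} Let $T_\zeta$ be positive compact operators on $H_\zeta$, not all zero. Assume that $gT_\zeta=T_{g\zeta}g$ for all $g,\zeta$, and that $\zeta\mapsto\la T_\zeta f,f'\ra_\zeta$ is continuous for all $f,f'\in\ell_\infty(G)$. Then every $T_\zeta$ is non-zero, and the top eigenspaces $E_\zeta$ of these operators are spanned by a frame.
\end{lemma}

\begin{proof} Let $t_1(\zeta)\ge t_2(\zeta)\ge\cdots$ be the positive eigenvalues of $T_\zeta$, counted with multiplicity and followed by zeros if necessary. Let $t\ge0$. By the max-min principle, $t_j(\zeta)>t$ if and only if the matrix $\big(\la T_\zeta f_k,f_l\ra_\zeta-t\la f_k,f_l\ra_\zeta\big)_{k,l\le j}$ is positive definite for some $f_1,\dots,f_j\in\ell_\infty(G)$. So each $t_j$ is lower semicontinuous. Being invariant, it is constant.

Let $t_1=\dots=t_n>t_{n+1}$, and let $P_\zeta$ be the projection onto the $n$-dimensional space $E_\zeta$. For $f\in\ell_\infty(G)$ we have
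\begin{equation}\label{gap}
(t_1-t_{n+1})\|f-P_\zeta f\|_\zeta^2\le t_1\|f\|^2_\zeta-\la T_\zeta f,f\ra_\zeta\le t_1\|f-P_\zeta f\|_\zeta^2,
\end{equation}
and the middle term is continuous in $\zeta$.

Fix $\zeta_0$ and a small $\e>0$. Choose $f_1,\dots,f_n\in\ell_\infty(G)$ within $\e$ of an orthonormal basis of $E_{\zeta_0}$. For $\zeta$ near $\zeta_0$, their Gram matrix in $H_\zeta$ is within $O(\e)$ of the identity, and $\|f_j-P_\zeta f_j\|_\zeta=O(\e)$ by (\ref{gap}). The constants depend only on $n$, $t_1$ and $t_{n+1}$. Since $\dim E_\zeta=n$, the vectors $P_\zeta f_j$ form an almost orthonormal basis of $E_\zeta$. Consequently, for each $f\in\ell_\infty(G)$ with $\|f\|_\infty\le1$,
$$\Big\|P_\zeta f-\sum_j\la f,f_j\ra_{\zeta_0}f_j\Big\|_\zeta=O(\e)\quad\mbox{for $\zeta$ near $\zeta_0$}.$$
So $\zeta\mapsto P_\zeta f$ is a continuous section for every $f\in\ell_\infty(G)$.

The Gram--Schmidt process, applied to $P_\zeta f_1,\dots,P_\zeta f_n$, now gives continuous orthonormal bases of $E_\zeta$ near $\zeta_0$. By (B4), $\partial$ has a finite partition into clopen sets carrying such bases. Together they form a frame.
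\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}] Let $u\mapsto u^c$ be the projection onto the closed span of the spaces $E_\xi$ of all frames. The constant section $1$ is a frame, so $1^c=1$.
\smallskip

1. A frame defines a cocycle by $ge^j_\zeta=\sum_ic(g,\zeta)_{ij}e^i_{g\zeta}$. Therefore
$$\la e^j_\xi,g^{-1}f\ra_\xi=\sum_ic(g,\xi)_{ij}\la e^i_{g\xi},f\ra_{g\xi}$$
is a $\tau_\xi$-continuous function of $g$. The function in (1) is a uniform limit of linear combinations of such functions.
\smallskip

2. We may assume that $u^c=0$ and $\|u\|_\xi\le1$. Let $\mathcal B$ be the set of pairs $(\zeta,v)$ with $v\in H_\zeta$ and $\|v\|_\zeta\le1$. Identify $v$ with the functional $l=\la v,\cdot\ra_\zeta$ in the weak$^*$ compact unit ball of $\ell_\infty(G)^*$. Then $\mathcal B$ is defined by the closed conditions $l(h)^2\le\int h^2d\nu_\zeta$, $h\in\ell_\infty(G)$, and so is a flow. For each continuous section $s$ the function $(\zeta,v)\mapsto\la v,s_\zeta\ra_\zeta$ is continuous on $\mathcal B$. Let $X\subset\mathcal B$ be the orbit closure of $(\xi,u)$. By continuity and invariance,
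\begin{equation}\label{perp}
v\perp E_\zeta\quad\mbox{for every $(\zeta,v)\in X$ and every frame.}
\end{equation}

Let $m$ be any boundary measure, and let $\lambda_\zeta\in M(X)$ be the image of $m_\zeta$ under $p\mapsto p(\xi,u)$. The map $\zeta\mapsto\lambda_\zeta$ is continuous and equivariant. By (B3), $\lambda_\zeta$ is concentrated on the fiber over $\zeta$. So the formula
$$\la T_\zeta w,w'\ra_\zeta=\int\la v,w\ra_\zeta\la v,w'\ra_\zeta\,d\lambda_\zeta(v)$$
defines a positive operator on $H_\zeta$. By Bessel's inequality its trace is at most $1$, so it is compact. The family $(T_\zeta)$ has the equivariance and continuity required in Lemma~\ref{frame}. By (\ref{perp}), $T_\zeta$ vanishes on the span of every frame. Hence Lemma~\ref{frame} forces $T_\zeta=0$ for all $\zeta$.

For $\varphi(g)=\la u,g^{-1}f\ra_\xi=\la gu,f\ra_{g\xi}$ this gives $\int\varphi^2dm_\zeta=\la T_\zeta f,f\ra_\zeta=0$. Thus $m_\zeta(\{|\varphi|\ge\e\})=0$ for all $m$ and $\zeta$, and Theorem~\ref{formula} yields (2).
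\smallskip

3. Suppose that $u\ge0$ but $\la u^c,f\ra_\xi<-\e<0$ for some non-negative $f\in\ell_\infty(G)$. By (1), $\la u^c,g^{-1}f\ra_\xi<-\e$ on a non-empty $\partial$-Bohr set. On this large set $\la u-u^c,g^{-1}f\ra_\xi>\e$, contrary to (2) and Corollary~\ref{basic}(1).
\end{proof}

\begin{corollary}\label{recur} Let $A\subset G$ and $u\in H_\xi$ satisfy $0\le u\le\chi_A$, and let $0<t<\la u,1\ra_\xi^2$. Then there are a $\tau_\xi$-open $\partial$-Bohr set $U\ni1_G$ and a $\varsigma_R$-null set $N$ such that
$$\la u^c,\chi_{g^{-1}A}\ra_\xi>t\mbox{ for $g\in U$}\qquad\mbox{and}\qquad\la u,\chi_{g^{-1}A}\ra_\xi>t\mbox{ for $g\in U\setminus N$}.$$
\end{corollary}

\begin{proof} Since $u^c\ge0$ and $1^c=1$, for some $\e>0$ we have
$$\la u^c,\chi_A\ra_\xi\ge\la u^c,u\ra_\xi=\|u^c\|_\xi^2\ge\la u,1\ra_\xi^2>t+\e.$$
By Theorem~\ref{decomp}(1), $\la u^c,\chi_{g^{-1}A}\ra_\xi>t+\e$ on a suitable set $U$. Let $N$ be the set from Theorem~\ref{decomp}(2) for $f=\chi_A$.
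\end{proof}

\section{The difference sets in arbitrary groups}

F\o lner's theorem on difference sets was extended to countable amenable groups in \cite{BBF} and to all amenable groups in \cite[\S15]{Ban}. Another proof was given by Conant \cite{Con}. Here is its form for all groups.

\begin{theorem}\label{folner} If $A\subset G$ and $0<t<\varsigma_R(A)^2$, then
$$U\setminus N\subset\{g\in G:\varsigma_R(A\cap gA)>t\}\subset AA^{-1}$$
for some $\partial$-Bohr set $U\ni1_G$ and some set $N$ with $\varsigma_R(N)=0$.
\end{theorem}

\begin{proof} Choose $\nu$ and $\xi$ with $\nu_\xi(A)^2>t$ and apply Corollary~\ref{recur} to $u=\chi_A$. For $g\in U\setminus N$ we get $\varsigma_R(A\cap gA)\ge\nu_{g\xi}(A\cap gA)=\nu_\xi(g^{-1}A\cap A)>t$.
\end{proof}

A third factor removes the exceptional set. In \cite{Ban} this is deduced from the subadditivity of $\sigma^R$, which fails in free groups. We use almost orthogonality instead.

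\begin{theorem}\label{triple} If $\varsigma_R(A)>0$ and $\sigma^R(B)>0$, then $AA^{-1}B$ contains a $\partial$-Bohr set which meets $B$. Consequently, $AA^{-1}BB^{-1}$ contains a $\partial$-Bohr set containing $1_G$.
\end{theorem}

\begin{proof} In a finite group all sets are $\partial$-Bohr, so let $G$ be infinite. Choose $\nu,\xi,t$ with $0<t<\nu_\xi(A)^2$. In $H_\xi$ put $a_g=\chi_{g^{-1}A}$, $w=(\chi_A)^c$ and $r_g=a_g-w$. Then $\|r_g\|\le2$. By Corollary~\ref{recur}, $\la w,a_x\ra>t$ for all $x$ in a $\tau_\xi$-open $\partial$-Bohr set $U\ni1_G$.

For every $v\in H_\xi$ we have
$$\la v,r_g\ra=\la v^c,a_g-\chi_A\ra+\la v-v^c,a_g\ra.$$
By Theorem~\ref{decomp}, given finitely many vectors $v$ and $\e>0$, all the inequalities $|\la v,r_g\ra|<\e$ hold on a $\tau_\xi$-neighborhood of $1_G$ inside $U$, except for a $\varsigma_R$-null set. What remains has positive density $\varsigma_R$ and hence is infinite.

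Fix $n>5/(t^2\sigma^R(B))$. By the preceding paragraph we can successively choose distinct points $g_1,\dots,g_n\in U$ with $|\la r_{g_i},r_{g_j}\ra|<1/n$ for $i\ne j$. There is $y\in G$ for which the set $I=\{i:g_iy\in B\}$ has $|I|\ge\sigma^R(B)n$. The mean $r=\frac1{|I|}\sum_{i\in I}r_{g_i}$ satisfies $\|r\|^2\le\frac4{|I|}+\frac1n<t^2$. So for each $x\in U$
$$\frac1{|I|}\sum_{i\in I}\nu_\xi(g_i^{-1}A\cap x^{-1}A)=\la w+r,a_x\ra>t-\|r\|>0.$$
Thus $xg_i^{-1}\in AA^{-1}$ for some $i\in I$, and $xy\in AA^{-1}g_iy\subset AA^{-1}B$.

We have shown that the $\partial$-Bohr set $Uy$ lies in $AA^{-1}B$. It contains the point $b=g_iy\in B$ for any $i\in I$, and $1_G\in Uyb^{-1}\subset AA^{-1}BB^{-1}$.
\end{proof}

\section{The piecewise $\partial$-Bohr structure of sumsets}

For amenable groups the next theorem is due to Beiglb\"ock, Bergelson and Fish \cite{BBF} in the countable case and to Banakh \cite[\S16]{Ban} in general. Bj\"orklund and Fish \cite{BF} proved that $AB$ is piecewise Bohr in a countable group under two assumptions: $A$ is positive for a mean which is invariant on matrix coefficients, and $B$ is positive for an invariant mean on the algebra generated by its left shifts. The latter condition implies $\sigma^R(B)>0$. Theorem~\ref{counter} will show that their conclusion can fail under our hypotheses.

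\begin{theorem}\label{sumset} If $\varsigma_R(A)>0$ and $\sigma^R(B)>0$, then $AB$ is piecewise $\partial$-Bohr, and $UU^{-1}\subset ABB^{-1}A^{-1}$ for some $\partial$-Bohr set $U\ni1_G$.
\end{theorem}

\begin{proof} Again we may assume that $G$ is infinite. Choose $\nu,\xi$ with $\nu_\xi(A)>0$. Lemma~\ref{transfer}, applied to the normalized restriction of $\nu_\xi$ to $A$, gives $p\in\beta G$ with $\nu_\xi(Y_p\cap\bar A)>0$. Apply Corollary~\ref{recur} to the characteristic function of $Y_p\cap\bar A$. We obtain a $\partial$-Bohr set $U\ni1_G$ and a $\varsigma_R$-null set $N$ such that $Y_p$ meets $\overline{g^{-1}A}$ for all $g\in U\setminus N$. Hence
\begin{equation}\label{emb}
gp\in\overline{AB}\quad\mbox{for all $g\in U\setminus N$}.
\end{equation}
Write $U=\{g:gz\in W\}$, where $W\subset Z_c$ is open and $z\in W$.

First we remove $N$. Take a minimal subflow $L\subset\beta G$. The orbit closure of $z$ is minimal, so it equals $Lz$, and $qz=z$ for some $q\in L$. Let $g\in U$. Then $(gq)z\in W$, so $U\in gq$. Also $N\notin gq$ by Corollary~\ref{basic}(3). So $gq$ lies in the closure of $U\setminus N$, and (\ref{emb}) gives $gqp\in\overline{AB}$ by continuity. For $r=qp$ this means that
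\begin{equation}\label{emb2}
AB\in gr\quad\mbox{for all $g\in U$}.
\end{equation}
In particular, for $g,h\in U$ the sets $g^{-1}AB$ and $h^{-1}AB$ belong to $r$ and so intersect. Thus $gh^{-1}\in ABB^{-1}A^{-1}$.

Let $z$ lie over $\zeta\in\partial$. The point $q(p\zeta,\zeta)=(r\zeta,\zeta)$ lies in the minimal subflow $L(p\zeta,\zeta)$ of $\partial\times\partial$. By (B5) this subflow is contained in the diagonal, so $r\zeta=\zeta$. Hence $rz=zk$ for some $k\in O(n)$, and the point $z'=zk^{-1}$ satisfies $rz'=z$.

Choose an open set $W'\ni z$ whose closure lies in $W$. The $\partial$-Bohr set $U'=\{g:gz'\in W'\}$ belongs to $r$, so it is not empty. Put $T=AB\cup(G\setminus U')$. If $g\in G$ and $U'\in gr$, then $gz=(gr)z'\in W$, so $AB\in gr$ by (\ref{emb2}). It follows that $g^{-1}T\in r$ for every $g\in G$. Therefore $T$ is thick, and clearly $U'\cap T\subset AB$.
\end{proof}

\section{The $\partial$-Bohr sets versus large sets and Bohr open sets}

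In this section we show that Theorem~\ref{sumset} says more than Theorem~\ref{jin} qualitatively, and that it fails for ordinary Bohr sets.

An invariant measure $\lambda$ on a flow is {\em weakly mixing} if only the constants have precompact orbits in $L^2(\lambda)$.

\begin{proposition}\label{wm} Let $X$ be a minimal flow with a weakly mixing invariant measure $\lambda\in M(X)$. If $C\subset G$ is piecewise $\partial$-Bohr, then $Cx$ is dense in $X$ for each $x\in X$.
\end{proposition}

\begin{proof} Since large sets meet thick sets, it suffices to prove that $X\times Z$ is minimal for each minimal subflow $Z\subset Z_c$. Let $J\subset X\times Z$ be a subflow. Its image $J'\subset X\times\partial$ projects onto $X$, so it carries a measure with first marginal $\lambda$. By (B1) it also carries $\lambda\otimes\delta_\zeta$ for each $\zeta$. As $\lambda$ has full support, $J'=X\times\partial$.

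Fix a closed neighborhood $K$ of the unit in $O(n)$. For $z\in Z$ put $J_z=\{x:(x,zk)\in J\mbox{ for some }k\in K\}$. The map $z\mapsto J_z$ is equivariant and has closed graph. So $\lambda(J_z)$ is upper semicontinuous and invariant, hence constant. It is positive, because $J'=X\times\partial$ implies that finitely many sets $J_z$ cover $X$.

Each open set containing $J_z$ contains $J_{z'}$ for $z'$ near $z$. Since the measures of these sets are equal, $z\mapsto\chi_{J_z}\in L^2(\lambda)$ is continuous. Its range is compact and invariant, so weak mixing gives $J_z=X$. As $K$ was arbitrary, $J=X\times Z$.
\end{proof}

For example, a free group acts through $\IZ$ on any infinite minimal weakly mixing system. The times at which a point visits a non-empty non-dense open set then form a large set which is not piecewise $\partial$-Bohr.

A function $\psi:G\to\IR$ is a {\em homogeneous quasimorphism} if $\psi(g^n)=n\psi(g)$ for $n\in\IZ$ and the {\em defect} $\sup_{g,h}|\psi(gh)-\psi(g)-\psi(h)|$ is finite. Such functions are constant on conjugacy classes. Non-abelian free groups admit homogeneous quasimorphisms which are not homomorphisms \cite{Br}. They are a known obstruction to modelling sets by compact or locally compact groups \cite{GK}, \cite{Hr}, \cite{Ma}. We adapt this idea to the problems on inner invariant sets posed in \cite[\S\S15--16]{Ban}.

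Let $\eta:G\to bG$ be the Bohr compactification. Preimages of open sets under $\eta$ are {\em Bohr open}, and {\em piecewise Bohr} sets are defined from them as before.

\begin{theorem}\label{counter} Assume that $G$ has a homogeneous quasimorphism $\psi$ which is not a homomorphism. For each $k\in\IN$ there is an inner invariant set $A=A^{-1}\ni1_G$ such that
\begin{enumerate}
\item $\sigma_R(A)=\sigma^R(A)=\varsigma_R(A)=\sigma(A)>0$;
\item $A^k$ is not piecewise Bohr;
\item $\sigma_R(U\setminus A^k)>0$ for every Bohr open set $U\ni1_G$.
\end{enumerate}
\end{theorem}

\begin{proof} Write $\|t\|$ for the distance from $t\in\IR$ to $\IZ$. Let $\delta=1/20$ and $\e=\delta/(3k)$. Rescale $\psi$ so that its defect is at most $\e/2$ and $0<\psi(h)\le\e/2$ for some $h\in G$. Put $A=\{g:\|\psi(g)\|\le\e\}$. For each $g$ there is $0\le j\le1+1/\psi(h)$ with $h^jg\in A$. So $A$ is large, which gives (1).

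Suppose that $A^k$ is piecewise Bohr. The difference set of a piecewise Bohr set is a Bohr neighborhood of $1_G$ \cite[\S16]{Ban}. So $\eta^{-1}(V^3)\subset A^{2k}$ for a symmetric inner invariant open neighborhood $V$ of the unit of $bG$. Note that $\|\psi\|\le\delta$ on $A^{2k}$.

We now use the averaging argument of Kazhdan \cite{Ka}. Choose a Borel map $s:bG\to G$ with finite range such that $\eta(s(x))\in xV$, and put $f=\psi\circ s$. Since $\eta(s(xy))\in\eta(s(x)s(y))V^3$, the number $f(x)+f(y)-f(xy)$ is congruent modulo $\IZ$ to some $\theta(x,y)\in[-3\delta,3\delta]$. Then
$$\theta(x,y)+\theta(xy,z)=\theta(y,z)+\theta(x,yz),$$
because the two sides differ by an integer of modulus at most $12\delta<1$. Integrating in $z$ by the Haar measure, we get $\theta(x,y)=b(x)+b(y)-b(xy)$ for $b(x)=\int\theta(x,z)\,dz$. So $\phi=(f-b)\circ\eta$ is a homomorphism modulo $\IZ$, and $\|\phi-\psi\|\le5\delta=1/4$ on $G$.

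Applying this bound to all powers of an element, we see that $\phi\equiv\psi$ modulo $\IZ$. As the defect of $\psi$ is less than $1$, it is a homomorphism. This contradiction proves (2).

In (3) we may shrink $U$ to an inner invariant set. Then $N=U\setminus A^k$ is inner invariant. If $\sigma_R(N)=\sigma(N)=0$, then $\sigma^R(G\setminus N)=\sigma(G\setminus N)=1$. So $G\setminus N$ is thick, contrary to (2).
\end{proof}

Taking $k=4$ and $B=A$, we see that each of the items (2)--(5) of Theorem~\ref{main} fails in such groups for Bohr open sets.

\section{The difference sets in partitions of groups}

For $D\subset G$ let $\cov(D)=\min\{|F|:G=FD\}$. Protasov \cite[Problem 13.44]{Kou} asked whether every partition $G=A_1\cup\dots\cup A_n$ of a group has a cell with $\cov(A_iA_i^{-1})\le n$. This is true for amenable groups, for inner invariant partitions \cite[\S13]{Ban}, and for $n\le3$; see the survey \cite{BPS}. To our knowledge, the general case has been open.

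The best known upper bound is defined as follows. Let $\w=\{0,1,\dots\}$, order $\w^n$ coordinatewise, and let $e_1,\dots,e_n$ be its unit vectors. For $k\in\w$ put $K_i^0=\{e_i\}$ and
$$K_i^{m+1}=K_i^m\cup\big\{x-x(i)e_i:x\in K^m_1+\dots+K_n^m,\ x\le(k,\dots,k)\big\}.$$
Let $\hbar(n)$ be the least $k$ for which some set $K_i^m$ contains the zero vector. The following result is from \cite{BRS}, in the formulation of \cite[\S2]{BPS}.

\begin{theorem}[Banakh, Ravsky, Slobodianiuk]\label{upper} Every partition of a group into $n\ge2$ cells has a cell $A$ with $\cov(AA^{-1})\le\hbar(n)$. Moreover, $\varphi(n)<\hbar(n)\le\varphi(n+1)$, where $\varphi(n)=\max_{0<k<n}\sum_{i=0}^{n-k-1}k^i$.
\end{theorem}

Thus $\hbar(n)=n^{(1+o(1))n}$. The values listed in \cite{BPS} for $n=2,\dots,7$ are $2,3,5,9,19,47$. We prove that this bound is exact.

\begin{theorem}\label{partition} For each $n\ge2$ the free group $G$ of countably infinite rank has a partition $G=A_1\cup\dots\cup A_n$ with $\cov(A_iA_i^{-1})\ge\hbar(n)$ for all $i$. In particular, Protasov's problem has a negative answer already for $n=4$.
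\end{theorem}

The group-theoretic part of the proof is the following lemma.

\begin{lemma}\label{color} Let $k\in\IN$. Assume that an upward closed set $\C\subset\w^n$ contains $(1,\dots,1)$ but not $0$, and that for all $a,b\in\w^n$ and $i\le n$
\begin{equation}\label{cut}
a+ke_i\in\C\mbox{ and }b+e_i\in\C\quad\mbox{imply}\quad a+b\in\C.
\end{equation}
Then the free group $G$ with basis $t_1,t_2,\dots$ has a partition into $n$ cells with $\cov(A_iA_i^{-1})>k$ for all $i$.
\end{lemma}

\begin{proof} List, with repetitions allowed, all pairs $(i,F)$ with $i\le n$, $F\subset G$ and $|F|\le k$ as $(i_m,F_m)_{m\ge1}$, in such a way that $F_m$ lies in the subgroup generated by $\{t_l:l<m\}$. For $m\ge1$ and $x\in G$ consider the following condition on a coloring $\kappa:G\to\{1,\dots,n\}$:
$$[m,x]:\qquad\kappa(xt_m)\ne i_m\quad\mbox{or}\quad i_m\notin\kappa(xF_m).$$

\begin{claim}\label{cl} Let $\mathcal S$ be a finite set of these conditions, and let $E_1,\dots,E_n\subset G$ be finite sets with $(|E_1|,\dots,|E_n|)\notin\C$. Then some coloring $\kappa$ satisfies $\mathcal S$ and has $j\notin\kappa(E_j)$ for all $j$.
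\end{claim}

\begin{proof} We use induction on $|\mathcal S|$. Some $E_j$ is empty, since $(1,\dots,1)\in\C$. So for $\mathcal S=\emptyset$ a constant coloring works.

Otherwise choose $[m,x]\in\mathcal S$ with $m$ maximal, and put $i=i_m$. Deleting the edge $\{x,xt_m\}$ splits the Cayley tree of $G$ into components $P\ni x$ and $Q\ni xt_m$, and $xF_m\subset P$. Consider another condition $[m',x']\in\mathcal S$. The points it involves are joined to $x'$ by edges labelled $t_l$ with $l<m'\le m$, or by the edge $\{x',x't_{m'}\}$. None of these edges was deleted. So these points lie all in $P$ or all in $Q$.

Let $a=(|E_j\cap P|)_j$ and $b=(|E_j\cap Q|)_j$. Since $a+b\notin\C$, neither $a$ nor $b$ is in $\C$. By (\ref{cut}), $a+ke_i\notin\C$ or $b+e_i\notin\C$. In the first case add $xF_m$ to $E_i\cap P$, and in the second case add $xt_m$ to $E_i\cap Q$.

Apply the inductive hypothesis for $\mathcal S\setminus\{[m,x]\}$ twice, to the resulting tuples of subsets of $P$ and of $Q$. Use the first coloring on $P$ and the second on $Q$. The combined coloring satisfies $\mathcal S\setminus\{[m,x]\}$ and avoids the color $j$ on $E_j$. It satisfies $[m,x]$ because of the added points.
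\end{proof}

By Claim~\ref{cl} with all $E_j$ empty and by compactness, some coloring $\kappa$ satisfies all the conditions. Put $A_i=\{g:\kappa(g^{-1})=i\}$. Let $(i,F)=(i_m,F_m)$, and suppose that $t_m=fgh^{-1}$ with $f\in F$ and $g,h\in A_i$. For $x=(fg)^{-1}$, the points $xf=g^{-1}$ and $xt_m=h^{-1}$ both have color $i$, contrary to $[m,x]$. So $FA_iA_i^{-1}\ne G$ whenever $|F|\le k$.

If a cell is empty, move to it one point of an infinite cell. This preserves the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partition}] Let $k=\hbar(n)-1$. Define upward closed subsets of $\w^n$ by $R_i^0=\{x:x(i)\ge1\}$ and
$$\C^m=R_1^m+\dots+R_n^m,\qquad R_i^{m+1}=R_i^m\cup\{x:x+ke_i\in\C^m\}.$$
Put $R_i=\bigcup_mR_i^m$ and $\C=\bigcup_m\C^m=R_1+\dots+R_n$. Clearly $(1,\dots,1)\in\C$. We check the other hypotheses of Lemma~\ref{color}.

To prove (\ref{cut}), let $a+ke_i\in\C$, so that $a\in R_i$. We show by induction on $m$ that for all $b$ and $j$
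$$b+e_i\in R^m_j\ \Rightarrow\ a+b\in R_j\qquad\mbox{and}\qquad b+e_i\in\C^m\ \Rightarrow\ a+b\in\C.$$
For each $m$ the second implication follows from the first, applied to a summand of $b+e_i$ with positive $i$-th coordinate. For $m=0$ the first holds because $a\in R_j$ if $j=i$, and $b\in R^0_j$ if $j\ne i$. If $b+e_i\in R_j^{m+1}\setminus R_j^m$, then $b+ke_j+e_i\in\C^m$. So $a+b+ke_j\in\C$ by the inductive hypothesis, and $a+b\in R_j$.

Next we show by induction on $m$ that each $x\in R_i^m$ with $x\le(k,\dots,k)$ dominates an element of $K_i^m$. This is clear if $x(i)\ge1$. Otherwise $m\ge1$ and $x+ke_i=\sum_jx_j$ with $x_j\in R_j^{m-1}$. This sum is at most $(k,\dots,k)$, so each $x_j$ dominates some $y_j\in K_j^{m-1}$. For $y=\sum_jy_j$ we get $x\ge y-y(i)e_i\in K_i^m$.

Since $k<\hbar(n)$, it follows that no $R_i$ contains $0$. Hence $0\notin\C$, and Lemma~\ref{color} gives the partition.

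Finally, for $n=k=4$ we verify $0\notin\C$ directly, so that the counterexample does not depend on the computed value of $\hbar(4)$. Call the sum of the coordinates of a vector its {\em weight}. Let $R_i'$ consist of all $x$ with $x(i)\ge1$ and all vectors of weight at least $3$ other than $3e_1,\dots,3e_4$. These sets are upward closed.

If $x\notin R_i'$, then up to a permutation of coordinates $x+4e_i$ is at most $(4,3,0,0)$ or $(4,1,1,0)$. Neither vector lies in $R_1'+\dots+R_4'$. For the first, the summands would have total weight at least $1+1+3+3>7$. For the second, the last summand has weight at least $3$, which forces the summands to be $e_1,e_2,e_3,3e_1$, whereas $3e_1\notin R_4'$. By induction, $R_i^m\subset R_i'$ for all $m$ and $i$. So $0\notin\C$, and we obtain four cells with $\cov(A_iA_i^{-1})\ge5$.
\end{proof}

\section{Concluding remarks and open problems}

The upper Banach density has several extensions to non-amenable groups. Theorem~\ref{main} uses $\varsigma_R$ for the first factor and $\sigma^R$ for the second, and so covers $\sigma_R$ for both. Our proofs do not treat a first factor with $\sigma^R(A)>0=\varsigma_R(A)$.

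\begin{problem} Does Theorem~\ref{main} hold with $\alpha=\sigma^R(A)$?
\end{problem}

Theorems~\ref{counter} and \ref{partition} suggest two more questions.

\begin{problem} For which groups does Theorem~\ref{main}\textup{(2)} hold with Bohr open sets?
\end{problem}

\begin{problem} Does every non-amenable group have, for some $n$, a partition into $n$ cells with $\cov(A_iA_i^{-1})>n$ for all $i$?
\end{problem}

The last problem restates part of a question of Protasov recorded in \cite[\S12]{Ban}.

\end{document}
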